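\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\sigmahat}{\widehat{\sigma}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ric}{\mathrm{Ric}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[Small TT-tensors and vanishing Yamabe invariant]
{Existence, multiplicity and non-existence for the Einstein constraint
equations with a small TT-tensor and vanishing Yamabe invariant}
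\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For metrics with vanishing Yamabe invariant, Gicquaud solved the Einstein
conformal constraint equations with a small TT-tensor under an inequality on
the mean curvature. We prove existence under a weaker explicit condition and
count the solutions of small volume. We then show that no such theorem holds
for all mean curvatures. Every compact manifold admitting positive scalar
curvature carries a scalar flat metric without conformal Killing vector fields
and a positive mean curvature for which the equations have no solution at all
when the TT-tensor is small.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The conformal method and its thin sandwich variant (see
\cite{BartnikIsenberg,MaxwellSame}) turn the Einstein constraint equations
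into a determined elliptic system. When the mean curvature is far from
constant, it is still largely unknown for which seed data this system can be
solved. We study the question in vacuum, on a compact connected manifold $M$
without boundary of dimension $n\geq 3$. The seed data are
\begin{itemize}
\item a Riemannian metric $g$,
\item a function $\tau$, the mean curvature,
\item a TT-tensor $\sigma$, i.e. a symmetric 2-tensor with zero trace and
zero divergence,
\item a positive function $\eta$,
\end{itemize}
and the unknowns are a positive function $\phi$ and a vector field $W$. Set
\[
N=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad \kappa=\frac{n-1}{n},
\qquad A=\sigma+\frac{1}{2\eta}\bL W,
\]
where $\bL W$ is the trace free part of the Lie derivative $\mathcal{L}_Wg$.
The metric $\widehat g=\phi^{N-2}g$ and the tensor
$\widehat K=\frac{\tau}{n}\widehat g+\phi^{-2}A$ satisfy the constraint
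equations exactly when
\begin{subequations}\label{system}
\begin{align}
-a\Delta\phi+\scal\,\phi+\kappa\tau^2\phi^{N-1}&=|A|^2\phi^{-N-1},
\label{eqLich}\\
\divg A&=\kappa\,\phi^N d\tau. \label{eqVector}
\end{align}
\end{subequations}
These are the Lichnerowicz equation and the vector equation. The
\emph{volume} of a solution is $V=\vol(M,\widehat g)=\int_M\phi^N d\mu^g$.

The system is well understood for $\tau$ constant \cite{Isenberg} or nearly
constant (see e.g. \cite{ACI}). For arbitrary $\tau$, M.~Holst, G.~Nagy and
G.~Tsogtgerel \cite{HNT} and D.~Maxwell \cite{MaxwellNonCMC} proved existence
when $g$ has positive Yamabe invariant and no conformal Killing vector field,
and $\sigma\not\equiv0$ is small; see also \cite{GicquaudNgo,NguyenFPT}.
Uniqueness of their solution under a volume bound was obtained by R.~Gicquaud
\cite{GicquaudUniqueness} and by A.~Coudray and R.~Gicquaud \cite{Coudray}.

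The case of a vanishing Yamabe invariant, listed as open in
\cite{MaxwellNonCMC}, was taken up by Gicquaud in \cite{Gicquaud}. By
conformal covariance \cite{MaxwellSame}, we may then assume that
$\scal\equiv0$ and $\vol(M,g)=1$. This normalization changes $\eta$, so
non-constant $\eta$ matter even for the classical method. Assume that $g$ has
no conformal Killing vector field, let $\Abar=\frac1{2\eta}\bL\overline W$
solve $\divg\Abar=\kappa\,d\tau$, and put
\[
A_0=\sqrt{\kappa}\,\|\tau\|_{L^2},\qquad A_1=\|\Abar\|_{L^2}.
\]
The main result of \cite{Gicquaud}, Theorem 4.4, provides a solution for all
$\sigma\not\equiv 0$ small in $L^2$ when
\begin{equation}\label{eqOld}
A_0>A_1
\end{equation}
and $\tau\in W^{1,t}$ with $t>t_0=\frac{2n(n-1)}{3n-2}$. (Condition
\eqref{eqOld} is announced in the introduction of \cite{Gicquaud} and used in
the proof, although the statement of the theorem does not repeat it.) The
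possibility of two solutions when \eqref{eqOld} fails is raised there and left
open. To our knowledge, it has also remained unknown whether \eqref{eqOld} can
simply be dropped, as the positive case would suggest.

We answer both questions. The relevant quantity is
\begin{equation}\label{eqDefD}
D(\sigma)=A_0^2-\min_{y\geq0}\|\Abar+y\sigma\|_{L^2}^2\ \geq\ A_0^2-A_1^2,
\end{equation}
which is unchanged when $\sigma$ is multiplied by a positive constant.
\begin{itemize}
\item If $D(\sigma)\geq\delta>0$ and $\|\sigma\|_{L^2}$ is small in terms of
$\delta$, there is a solution, and there are at least two if $A_0<A_1$
(Theorem \ref{thmExistence}). This contains the theorem of \cite{Gicquaud},
and the endpoint $t=t_0$ is allowed.
\item The condition $D(\sigma)>0$ is sharp for solutions of small volume. If
$A_0\neq A_1$ and $\sigma$ is not too concentrated, their number is exactly
one when $A_0>A_1$, two when $A_0<A_1$ and $D(\sigma)>0$, and zero when
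$D(\sigma)<0$ (Theorem \ref{thmCount}).
\item If $\max_\sigma D(\sigma)<0$, all vacuum data with conformal class $[g]$
and mean curvature $\tau$ have volume bounded from below (Theorem
\ref{thmGap}). Such a $\tau$ exists if and only if $g$ is not Ricci flat
(Proposition \ref{propRicci}).
\item Solutions of large volume do not save the unconditional statement. If
$M$ admits a metric of positive scalar curvature, there are a smooth scalar
flat $g$ without conformal Killing vector fields and a smooth $\tau>0$ such
that \eqref{system}, with $2\eta\equiv1$, has \emph{no solution at all} for
small $\sigma$ (Theorem \ref{thmNonExistence}). The assumption on $M$ is
necessary (Corollary \ref{corTopology}).
\end{itemize}

Let us compare with other non-existence and multiplicity results. Maxwell
\cite{MaxwellModel} observed both phenomena among symmetric solutions on
conformally flat tori, for mean curvatures that change sign. Non-existence is
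known for $\sigma\equiv0$ and nearly constant $\tau$ \cite{IOM}, and on the
round sphere, where conformal Killing vector fields give an obstruction
\cite{HMM,Castillon}. T.~C.~Nguyen \cite{NguyenNon}, extending an argument of
\cite{DGH}, proved it for certain $\tau$ and certain \emph{large} $\sigma$.
Like these last works, we test the vector equation against a field along which
$\tau$ increases. We make this field almost conformal Killing for a scalar
flat metric by using the principle, due to J.~Lohkamp \cite{Lohkamp}, that
$C^0$-small perturbations can lower the scalar curvature.

We do not treat the borderline case $D(\sigma)=0$, nor the exact count when
$A_0=A_1$. We also do not know whether \emph{every} scalar flat metric that is
not Ricci flat admits a $\tau\not\equiv0$ for which there is no solution of
any volume.

The paper is organized as follows. Section \ref{secPrelim} gathers estimates
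for the two equations. Existence is proved in Section \ref{secExistence} and
the solutions are counted in Section \ref{secCount}. Section \ref{secGap}
contains the lower bound on the volume and Section \ref{secNonExistence} the
counterexample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{secPrelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Until the end of Section \ref{secGap}, we fix $p\in(n,2(n-1))$ and assume that
\begin{itemize}
\item $g\in W^{2,p/2}$ is scalar flat, has volume one and has no non-zero
conformal Killing vector field,
\item $\eta\in W^{1,p}$ and $\eta>0$,
\item $\tau\in W^{1,t_0}$ and $\tau\not\equiv0$,
\item $\sigma\in L^p$ and $\sigma\not\equiv0$.
\end{itemize}
Solutions are sought with $\phi\in W^{2,p/2}$ and $W\in W^{2,np/(n+p)}$. The
upper bound on $p$ is harmless: for more regular data one can lower $p$, and
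then recover the regularity of the solution from linear theory, because $\phi$
is continuous and positive. Since $\frac1{t_0}=\frac1n+\frac1{2(n-1)}$, we
have $\tau\in L^{2(n-1)}\subset L^p$. We write $\|\cdot\|_q$ for the
$L^q$-norm and omit the measure $d\mu^g$. The letter $C$ denotes positive
constants depending only on $(M,g,\tau,\eta,p)$, unless stated otherwise.

\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{Gicquaud}}]\label{propKnown}
For every non-zero $A\in L^p$, Equation \eqref{eqLich} has a unique positive
solution $\phi\in W^{2,p/2}$, and it depends continuously on $A$. For
$1<q<p/2$, the operator $W\mapsto\divg(\frac1{2\eta}\bL W)$ is an isomorphism
from $W^{2,q}$ to $L^q$.
\end{proposition}

Given a function $\varphi$, let $T\varphi$ be the tensor $\frac1{2\eta}\bL W$
whose divergence is $\kappa\varphi\,d\tau$. Thus $\Abar=T1$, and the vector
equation says that $A=\sigma+T(\phi^N)$. The inequalities of Sobolev and
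H\"older give, for $2\leq q\leq p$,
\begin{equation}\label{eqT}
\|T\varphi\|_q\leq C\|\varphi\,d\tau\|_{\frac{nq}{n+q}}\leq C\|\varphi\|_{m(q)},
\qquad\text{where }\frac1{m(q)}=\frac1q-\frac1{2(n-1)}.
\end{equation}
The tensors $\sigma$ and $T\varphi$ are orthogonal for the measure
$\eta\,d\mu^g$, so
\begin{equation}\label{eqOrtho}
\|\sigma\|_2\leq C\|\sigma+T\varphi\|_2.
\end{equation}
We will also use the weak form of the vector equation,
\begin{equation}\label{eqWeak}
\frac12\int_M\langle A,\bL X\rangle=-\kappa\int_M\phi^Nd\tau(X)
\qquad\text{for all }X\in W^{1,2}.
\end{equation}

We now fix some exponents. Let
\[
\alpha=\frac n{n-1},\qquad r=m(2)=\frac N2+1,\qquad
\frac1{\tilde s}=\alpha\Big(\frac1s-\frac1n\Big),
\]
where $s\in(2,n)$ is chosen so close to $n$ that $\tilde s\geq m(p)$. Whenever
$\phi$ solves \eqref{eqLich} for some non-zero $A\in L^p$, we write
\[
u=\phi^N,\qquad V=\int_Mu,\qquad E=\|A\|_2,\qquad f=u^{1/\alpha},\qquad v=u^{-1/n}.
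\]
Multiplying \eqref{eqLich} by $\phi^{N+1}$, respectively by $\phi^{1-N}$, and
integrating by parts, we get two identities:
\begin{align}
\frac{3n-2}{n-1}\|df\|_2^2+\kappa\|\tau u\|_2^2&=E^2,\label{eqUpper}\\
(n-1)(n+2)\|dv\|_2^2+\|A/u\|_2^2&=A_0^2.\label{eqLower}
\end{align}
The first one is the basic estimate of \cite{Gicquaud}, and the first half of
the next lemma follows that paper. The second identity is the source of our
obstructions.

\begin{lemma}\label{lmEstimates}
We have
\begin{equation}\label{eqOsc}
\|u-V\|_r\leq C\big(V^{1/n}E+E^\alpha\big).
\end{equation}
If $E\leq1$, then moreover
\begin{gather}
\|u-V\|_r\leq CE^{1+1/n},\qquad A_0V\leq E+CE^{1+1/n},\label{eqSmall}\\
\|u\|_{m(s)}\leq C\big(E^{1/n}\|A\|_s+E\big),\qquad
\|u\|_{m(p)}\leq C\big(\|A\|_s^\alpha+E\big),\label{eqHigher}\\
\|u\|_\infty\leq C\big(\|A\|_p^\alpha+E\big).\label{eqSup}
\end{gather}
\end{lemma}

\begin{proof}
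Let $\fbar=\int_Mf$. Then $\fbar^\alpha\leq V$ by Jensen's inequality, and
$\|f-\fbar\|_N\leq CE$ by \eqref{eqUpper}. We have
\[
|u-\fbar^\alpha|\leq C\big(\fbar^{\alpha-1}|f-\fbar|+|f-\fbar|^\alpha\big),
\]
together with $\alpha r=N$ and $\|u-V\|_r\leq2\|u-\fbar^\alpha\|_r$. This
proves \eqref{eqOsc}. Next, by \eqref{eqUpper} and H\"older's inequality,
\[
A_0V\leq\sqrt\kappa\,\|\tau u\|_2+\|\tau\|_{2(n-1)}\|u-V\|_r
\leq E+C\big(V^{1/n}E+E^\alpha\big).
\]
If $E\leq1$, Young's inequality yields $V\leq CE$. Since $\alpha\geq1+1/n$,
we obtain \eqref{eqSmall}, and also $\|u\|_r\leq CE$.

The function $w=\phi^{N+2}=u^{2/\alpha}$ satisfies
$-a\Delta w\leq(N+2)|A|^2$. Using a Green function of $\Delta$, shifted by a
constant so as to be non-negative, we find
\[
w(\xi)\leq\int_Mw+C\int_M\operatorname{dist}(\xi,\cdot)^{2-n}|A|^2.
\]
Here $\int_Mw\leq\|u\|_r^{2/\alpha}\leq CE^{2/\alpha}$. H\"older's inequality
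gives \eqref{eqSup}, and the Hardy--Littlewood--Sobolev inequality gives
$\|u\|_{\tilde s}\leq C(\|A\|_s^\alpha+E)$. The second estimate in
\eqref{eqHigher} follows from $m(p)\leq\tilde s$. The first one follows by
interpolation between $L^r$ and $L^{\tilde s}$, because
$\frac1{m(s)}=\frac1n\cdot\frac1r+\frac1\alpha\cdot\frac1{\tilde s}$.
\end{proof}

Finally, we set
\[
x=\|\sigma\|_2,\qquad \sigmahat=\sigma/x,\qquad
\beta=\int_M\langle\Abar,\sigmahat\rangle\in[-A_1,A_1],
\]
and we introduce the polynomial
\[
P_\sigma(y)=\|\Abar+y\sigmahat\|_2^2-A_0^2=y^2+2\beta y+A_1^2-A_0^2.
\]
Up to a change of variable, it is the one found in \cite[Section 3.1]{Gicquaud}.
Note that
\[
D(\sigma)=-\min_{y\geq0}P_\sigma(y)=A_0^2-A_1^2+\min\{\beta,0\}^2.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A fixed point argument}\label{secExistence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
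In this section we assume that $D(\sigma)\geq\delta$ for some
$\delta\in(0,A_0^2]$. Constants may also depend on $\delta$. The phrase
``for small $x$'' refers to a threshold that depends only on
$(M,g,\tau,\eta,p,\delta)$, and on no other norm of $\sigma$.

As in \cite{Gicquaud}, we treat the mean value of $u$ separately from its
oscillation. The new point is that the mean value will be located by a change
of sign, so that it does not have to range over a stable interval. Let
\[
\gamma=\tfrac12\Big(A_0-\sqrt{A_0^2-\delta}\Big),\qquad
y_*=\gamma+\max\{-\beta,0\},\qquad c_*=x/y_*.
\]
Then $\|\Abar+y_*\sigmahat\|_2\leq A_0-\gamma$, so that
\begin{equation}\label{eqCstar}
\|\sigma+c_*\Abar\|_2\leq(A_0-\gamma)c_*,\qquad
\frac{x}{\gamma+A_1}\leq c_*\leq\frac x\gamma.
\end{equation}
Fix $\Lambda>1/\gamma$. If $A_1>A_0$, we also require that
$\Lambda(A_1-A_0)\geq A_0+3$. For constants $K,R_s,R_p$ to be chosen, let
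$\cB$ be the set of trace free symmetric 2-tensors $B\in L^p$ such that
\[
\|B\|_2\leq Kx^{1+1/n},\qquad\|B\|_s\leq R_s,\qquad\|B\|_p\leq R_p.
\]
It is closed, bounded and convex in $L^p$. Given
$(c,B)\in[0,\Lambda x]\times\cB$, we solve \eqref{eqLich} with
\[
A=\sigma+c\Abar+B
\]
and we set $B'=T(u-V)$. If $V=c$ and $B'=B$, then $A=\sigma+Tu$ and we have
found a solution to \eqref{system}.

\begin{lemma}\label{lmStable}
One can choose $K$ independent of $\sigma$, and $R_s$, $R_p$ depending on
$\sigma$, so that for small $x$ the map $(c,B)\mapsto(V,B')$ is well defined,
continuous and compact, and $B'\in\cB$.
\end{lemma}

\begin{proof}
As soon as $Kx^{1/n}\leq1$, we have $E\leq(2+\Lambda A_1)x$. By \eqref{eqT}
and \eqref{eqSmall}, $\|B'\|_2\leq CE^{1+1/n}$ when $E\leq 1$, and we take
$K=C(2+\Lambda A_1)^{1+1/n}$ with this constant $C$. For small $x$,
\eqref{eqOrtho} shows that $E\geq x/C-Kx^{1+1/n}>0$. So the map is well
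defined and continuous by Proposition \ref{propKnown}.

Take $R_s=1+\|\sigma\|_s+\Lambda x\|\Abar\|_s$, so that $\|A\|_s\leq2R_s$. From
\eqref{eqT} and \eqref{eqHigher},
\[
\|B'\|_s\leq C\big(x^{1/n}R_s+x\big),\qquad\|B'\|_p\leq C\big(R_s^\alpha+1\big).
\]
The first bound is at most $R_s$ for small $x$, and we let $R_p$ be the second.

Along any sequence in $[0,\Lambda x]\times\cB$, the functions $u$ are bounded
in $L^\infty$ by \eqref{eqSup}, and the functions $f$ are bounded in $W^{1,2}$
by \eqref{eqUpper}. A subsequence of the $u$ thus converges almost everywhere,
hence in $L^{m(p)}$. Compactness now follows from \eqref{eqT}.
\end{proof}

\begin{lemma}\label{lmSigns}
For small $x$ and all $B\in\cB$, we have $V>c$ when $c=0$ and $V<c$ when
$c=c_*$. If $A_1>A_0$, we also have $V>c$ when $c=\Lambda x$.
\end{lemma}

\begin{proof}
The first claim is obvious. When $c=c_*$, \eqref{eqSmall} and \eqref{eqCstar}
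give
\[
A_0V\leq(A_0-\gamma)c_*+Cx^{1+1/n}<A_0c_*.
\]
Now let $A_1>A_0$ and $c=\Lambda x$, and suppose that $V\leq c$. By
\eqref{eqSmall}, the set $Z=\{u>c+x\}$ has measure at most $Cx^{r/n}$. Using
\eqref{eqLower} on the complement of $Z$, we get
\[
(\Lambda+1)xA_0\geq\|A\|_{L^2(M\setminus Z)}
\geq\Lambda x\big(A_1-\|\Abar\|_{L^2(Z)}\big)-2x.
\]
Our choice of $\Lambda$ then forces $\Lambda\|\Abar\|_{L^2(Z)}\geq1$. This is
impossible for small $x$, since $\Abar$ is a fixed element of $L^2$.
\end{proof}

Let $\pi_I$ denote the nearest point projection of $\bR$ onto a compact
interval $I$. By Lemma \ref{lmStable} and Schauder's theorem, the map
\[
(c,B)\mapsto(\pi_I(V),B'),\qquad I=[0,c_*],
\]
has a fixed point in $I\times\cB$. By Lemma \ref{lmSigns}, $c$ is not an
endpoint of $I$. Hence $V=c$, and we obtain a solution with $V<c_*$. If
$A_1>A_0$, we apply the same argument to
\[
(c,B)\mapsto(\pi_I(2c-V),B'),\qquad I=[c_*,\Lambda x].
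\]
We have $2c-V>c$ at the left endpoint and $2c-V<c$ at the right one. So a fixed
point again has $c$ in the interior of $I$ and $V=c$. This gives a second
solution, with $c_*<V<\Lambda x$. We have proved the following theorem.

\begin{theorem}\label{thmExistence}
Let $(M,g,\tau,\eta)$ be as in Section \ref{secPrelim}. For every $\delta>0$
there are $\epsilon,\Lambda>0$ with the following property. If $\sigma\in L^p$
is a TT-tensor with
\[
0<\|\sigma\|_{L^2}\leq\epsilon\qquad\text{and}\qquad D(\sigma)\geq\delta,
\]
then \eqref{system} has a solution of volume at most
$\Lambda\|\sigma\|_{L^2}$. If moreover $A_0<A_1$, it has at least two such
solutions.
\end{theorem}

When $A_0>A_1$, the choice $\delta=A_0^2-A_1^2$ works for all $\sigma$, and we
recover \cite[Theorem 4.4]{Gicquaud}. Remark \ref{rkTwo} shows that the case
of two solutions does occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
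\section{A counting argument}\label{secCount}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we assume in addition that $\tau\in W^{1,n}$, that
$A_0\neq A_1$, and that
\begin{equation}\label{eqNonConc}
\|\sigma\|_p^n\leq\epsilon\|\sigma\|_2^{n-1}
\end{equation}
for some small $\epsilon$. This implies $x\leq\|\sigma\|_p\leq\epsilon$.
Condition \eqref{eqNonConc} is weaker than the one used for positive Yamabe
invariant in \cite{Coudray}, namely that $\|\sigma\|_p$ is small and
$\|\sigma\|_p/\|\sigma\|_2$ is bounded.

We write a solution as $\phi=c^{1/N}(1+\psi)$, with $c>0$ and $\int_M\psi=0$,
and we set $y=x/c$. The system \eqref{system} becomes
\begin{equation}\label{eqPsi}
-a\Delta\psi=(x/y)^{2/n}F(y,\psi),
\end{equation}
where
\[
F(y,\psi)=\big|y\sigmahat+T\big((1+\psi)^N\big)\big|^2(1+\psi)^{-N-1}
-\kappa\tau^2(1+\psi)^{N-1}.
\]
Let $R(y,\psi)=\int_M\big(F(y,\psi)-F(y,0)\big)$. Since
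$\int_MF(y,0)=P_\sigma(y)$, integrating \eqref{eqPsi} gives
\begin{equation}\label{eqMean}
P_\sigma(y)+R(y,\psi)=0.
\end{equation}
Recall that $T:L^\infty\to L^p$ is bounded and that $\|\sigmahat\|_2=1$. So,
for bounded $y$ and $\|\psi\|_\infty\leq1/2$, the function $R$ is Lipschitz in
$\psi\in L^\infty$, uniformly in $\sigma$, and
\begin{equation}\label{eqR}
|R(y,\psi)|+|\partial_yR(y,\psi)|\leq C\|\psi\|_\infty.
\end{equation}

\begin{lemma}\label{lmApriori}
There are $V_0,\epsilon_0>0$ such that, if \eqref{eqNonConc} holds with
$\epsilon\leq\epsilon_0$, every solution with $V\leq V_0$ satisfies
\[
C^{-1}\leq y\leq C,\qquad\|\psi\|_\infty+|P_\sigma(y)|\leq C\epsilon^{2/n}.
\]
\end{lemma}

\begin{proof}
We first bound $E$, following \cite{GicquaudUniqueness,Coudray}. By
\eqref{eqOsc}, $\|u\|_r\leq C(V+E^\alpha)$. Since $d\tau\in L^n$, the first
inequality in \eqref{eqT} and interpolation give
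\[
E\leq x+C\|u\|_2\leq x+CV^{1/n}\|u\|_r^{1/\alpha}\leq x+C\big(V+V^{1/n}E\big).
\]
So $E\leq C(x+V)$ if $V_0$ is small. In particular, $E$ is small. Inserting
\eqref{eqT} and \eqref{eqHigher} in $A=\sigma+Tu$, we obtain first
$\|A\|_s\leq C(\|\sigma\|_p+E)$ and then $\|A\|_p\leq C(\|\sigma\|_p+E)$. Since
$x\leq CE$ by \eqref{eqOrtho}, Condition \eqref{eqNonConc} yields
\begin{equation}\label{eqTheta}
\vartheta:=\|A\|_p^2E^{-2/\alpha}\leq C\big(\epsilon^{2/n}+E^{2/n}\big).
\end{equation}

Let $\ell=(E/A_0)^{1/N}$. Thanks to this choice, the equation
\[
-a\Delta\omega=|A|^2\ell^{-N-1}-\kappa\tau^2\ell^{N-1}
\]
has a solution $\omega$ with mean value zero. As $E^{2/n}\leq\vartheta$,
elliptic regularity in $L^{p/2}$ gives $\|\omega\|_\infty\leq C\vartheta\ell$.
The functions $\phi_\pm=\ell+\omega\pm\|\omega\|_\infty$ satisfy
$0<\phi_-\leq\ell\leq\phi_+$, so they are a subsolution and a supersolution of
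\eqref{eqLich}. Testing the difference of the relations for $\phi$ and $\phi_+$
against $\max\{\phi-\phi_+,0\}$ shows that this function is constant, and then
that it vanishes because $\tau\not\equiv0$. In the same way, $\phi\geq\phi_-$.
Hence
\[
\|\psi\|_\infty\leq C\vartheta,\qquad c=\frac E{A_0}\big(1+O(\vartheta)\big),
\qquad y\leq C.
\]
By \eqref{eqMean} and \eqref{eqR}, $|P_\sigma(y)|\leq C\vartheta$. But
$P_\sigma(0)=A_1^2-A_0^2\neq0$ and $|P_\sigma(y)-P_\sigma(0)|\leq Cy$. So
$y\geq C^{-1}$ if $V_0$ and $\epsilon_0$ are small. This means that
$E\leq Cx\leq C\epsilon$, and \eqref{eqTheta} becomes
$\vartheta\leq C\epsilon^{2/n}$.
\end{proof}

\begin{theorem}\label{thmCount}
Let $(M,g,\tau,\eta)$ be as in Section \ref{secPrelim}, with $\tau\in W^{1,n}$
and $A_0\neq A_1$. There is $V_0>0$ such that, for every $\delta>0$, the
following holds for small enough $\epsilon$. Let $\sigma\not\equiv0$ be a
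TT-tensor satisfying \eqref{eqNonConc} and $|D(\sigma)|\geq\delta$. Then the
number of solutions to \eqref{system} of volume at most $V_0$ is the number of
positive roots of $P_\sigma$, that is,
\begin{itemize}
\item one if $A_0>A_1$,
\item two if $A_0<A_1$ and $D(\sigma)>0$,
\item zero if $D(\sigma)<0$.
\end{itemize}
The volume $V$ of each of them satisfies
$P_\sigma(\|\sigma\|_{L^2}/V)=O(\epsilon^{2/n})$.
\end{theorem}

\begin{proof}
The last claim follows from Lemma \ref{lmApriori}. If $D(\sigma)\leq-\delta$,
then $P_\sigma\geq\delta$ on $[0,\infty)$, so the same lemma excludes any
solution of volume at most $V_0$.

Let $D(\sigma)\geq\delta$. For small $\epsilon$, Theorem \ref{thmExistence}
provides at least the stated number of solutions with $V\leq V_0$. Any such
solution satisfies
\[
(y+\beta)^2=P_\sigma(y)+\beta^2+A_0^2-A_1^2\geq P_\sigma(y)+D(\sigma)\geq\delta/2.
\]
We claim that there is at most one for each sign of $y+\beta$. Consider two of
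them, $(y_1,\psi_1)$ and $(y_2,\psi_2)$. In the range given by Lemma
\ref{lmApriori}, the right hand side of \eqref{eqPsi} is a Lipschitz function
of $(y,\psi)\in\bR\times L^\infty$ with values in $L^{p/2}$. Its Lipschitz
constant is at most $Cx^{2/n}\|\sigmahat\|_p^2\leq C\epsilon^{2/n}$. Elliptic
regularity gives
\[
\|\psi_1-\psi_2\|_\infty\leq C\epsilon^{2/n}\big(|y_1-y_2|+\|\psi_1-\psi_2\|_\infty\big),
\]
and hence $\|\psi_1-\psi_2\|_\infty\leq C\epsilon^{2/n}|y_1-y_2|$. From
\eqref{eqMean} and \eqref{eqR} we deduce
\[
|y_1+y_2+2\beta|\,|y_1-y_2|=|P_\sigma(y_1)-P_\sigma(y_2)|
\leq C\epsilon^{2/n}|y_1-y_2|.
\]
If $y_1+\beta$ and $y_2+\beta$ have the same sign, the first factor is at least
$\sqrt{2\delta}$. So $y_1=y_2$ and $\psi_1=\psi_2$, which proves the claim.

Finally, if $A_0>A_1$, the case $y+\beta<0$ cannot occur. Indeed, it would
imply $P_\sigma(y)\leq P_\sigma(0)=A_1^2-A_0^2$, which contradicts Lemma
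\ref{lmApriori} for small $\epsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound on the volume}\label{secGap}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We return to the assumptions of Section \ref{secPrelim}. Let
$W_*\in W^{1,p}\subset L^\infty$ solve $\divg\bL W_*=\kappa\,d\tau$, and set
$A_*=\|\bL W_*\|_2$. This is the value of $A_1$ for constant $\eta$, and it
depends only on $g$ and $\tau$. For any $\eta$, the difference $\bL W_*-\Abar$
is a TT-tensor, and all TT-tensors are orthogonal to $\bL W_*$. Therefore
\begin{equation}\label{eqMaxD}
A_*\leq A_1,\qquad\max_\sigma D(\sigma)=A_0^2-A_*^2.
\end{equation}
If $\Abar\neq\bL W_*$, the maximum is attained at $\sigma=\bL W_*-\Abar$.
Otherwise $D$ is constant.

The next lemma makes no assumption on the size of $\sigma$ or of the solution.

\begin{lemma}\label{lmTest}
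Let $(\phi,W)$ solve \eqref{system}, let $k>0$, and set
$\chi=(1+ku^{1/n})^{-1}$. For every vector field $X\in W^{1,2}\cap L^\infty$,
\[
\kappa\left|\int_M\chi\,d\tau(X)\right|\leq\frac{A_0}2\|\bL X\|_2
+\frac{A_0^2}k\|X\|_\infty.
\]
\end{lemma}

\begin{proof}
Applying \eqref{eqWeak} to the vector field $(\chi/u)X$, we get
\[
-\kappa\int_M\chi\,d\tau(X)=\frac12\int_M\chi\,\langle A/u,\bL X\rangle
+\int_MA\big(\nabla(\chi/u),X\big).
\]
We have $0\leq\chi\leq1$ and $\|A/u\|_2\leq A_0$, which takes care of the first
term. Since $\chi/u=v^{n+1}/(v+k)$, we have
$|d(\chi/u)|\leq\frac{n+1}{ku}|dv|$. By \eqref{eqLower}, the second term is
therefore bounded by
\[
\frac{n+1}k\|X\|_\infty\|A/u\|_2\|dv\|_2
\leq\frac{n+1}{2\sqrt{(n-1)(n+2)}}\,\frac{A_0^2}k\|X\|_\infty
\leq\frac{A_0^2}k\|X\|_\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmGap}
If $A_*<A_0$, there are vacuum initial data of arbitrarily small volume with
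metric conformal to $g$ and mean curvature $\tau$. If $A_*>A_0$, then for all
$\sigma$ and $\eta$ every solution to \eqref{system} satisfies
\[
V^{1/n}\geq\frac{A_*^2(A_*-A_0)^2}{16A_0^2\,\|W_*\|_\infty^2\,\|d\tau\|_{n/(n-1)}}.
\]
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thmExistence} with $2\eta\equiv1$. For the
second, take $X=W_*$ in Lemma \ref{lmTest}. We have
$\kappa\int_Md\tau(W_*)=-A_*^2/2$ and $0\leq1-\chi\leq ku^{1/n}$. Hence
\[
\frac{A_*(A_*-A_0)}2\leq\|W_*\|_\infty
\left(kV^{1/n}\|d\tau\|_{n/(n-1)}+\frac{A_0^2}k\right),
\]
and it remains to optimize in $k$.
\end{proof}

In particular, when $\eta$ is constant, the inequality $A_0\geq A_1$ is
necessary for the existence of solutions of arbitrarily small volume. We now
determine when it can fail. The computation is the one behind the almost-Schur
lemma \cite{DeLellisTopping}.

\begin{proposition}\label{propRicci}
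Assume that $g$ is smooth. If $g$ is Ricci flat, then
$A_0^2-A_*^2=\kappa(\int_M\tau)^2$ for all $\tau$. Otherwise there is a smooth
$\tau$ with $\int_M\tau\neq0$ and $A_*>A_0$.
\end{proposition}

\begin{proof}
For a function $h$, let $S=\frac12\bL\nabla h$ be its trace free Hessian. Then
\[
\divg S=\kappa\,d\Delta h+\ric(\nabla h,\cdot),\qquad
\|S\|_2^2=\kappa\|\Delta h\|_2^2-\int_M\ric(\nabla h,\nabla h).
\]
If $\ric\equiv0$, we solve $\Delta h=\tau-\int_M\tau$. Then $S=\bL W_*$ and
$A_*^2=\kappa\|\tau-\int_M\tau\|_2^2$, as claimed.

Otherwise $\ric$, being trace free, has a positive eigenvalue at some point.
Choose $h_0$ with $\ric(\nabla h_0,\nabla h_0)>0$ near this point, and a cutoff
function $\zeta$ supported there. For large $k$, the function
$h=\zeta\sin(kh_0)$ satisfies $\int_M\ric(\nabla h,\nabla h)>0$. With
$\tau=\Delta h$, we get $\|S\|_2<A_0$ and
\[
A_0^2=-\kappa\int_Md\tau(\nabla h)=\int_M\langle\bL W_*,S\rangle<A_*A_0.
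\]
Adding a small constant to $\tau$ preserves the inequality $A_*>A_0$.
\end{proof}

\begin{remark}\label{rkTwo}
The case of two solutions occurs for every smooth $g$ as in Section
\ref{secPrelim}. By Proposition \ref{propRicci}, there is a smooth non-constant
$\tau$ with $A_0\leq A_*$. Suppose that $A_1=A_*$ for all smooth $\eta>0$. Then
$\zeta\,\bL W_*$ is in the range of $\bL$ for all smooth functions $\zeta$. The
orthogonal projection onto TT-tensors is a pseudodifferential operator, and its
principal symbol must then annihilate $\bL W_*$. This means that the
restriction of $\bL W_*$ to every tangent hyperplane is pure trace. As
$n\geq3$, we get $\bL W_*\equiv0$, a contradiction. So $A_1>A_*$ for some
$\eta$. Adding a constant to $\tau$ changes neither $A_*$ nor $A_1$, so we can
arrange that $A_*<A_0<A_1$. By \eqref{eqMaxD}, Theorems \ref{thmExistence} and
\ref{thmCount} then apply to small positive multiples of $\bL W_*-\Abar$.
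\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A non-existence argument}\label{secNonExistence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The previous results say nothing about solutions of large volume. We now
construct seed data for which these are excluded too. In this section $M$
admits a metric of positive scalar curvature, and $\epsilon$ is a small
parameter. Constants are independent of $\epsilon$. The only earlier facts used
in the construction are \eqref{eqWeak}, \eqref{eqUpper}, \eqref{eqLower} and
Lemma \ref{lmTest}, whose constants do not depend on the metric.

\subsection{The metrics}
There is a smooth metric $g_*$ on $M$ that is flat near a point $o$ and whose
conformal Laplacian $-a\Delta+\scal$ is positive. To see this, start from a
metric of positive scalar curvature and interpolate it with the Euclidean
metric of normal coordinates on a small ball. As the ball shrinks, the metrics
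converge in $C^1$, while the scalar curvature stays bounded and changes only in
the ball. So the conformal Laplacian remains positive.

After scaling, $g_*$ contains a Euclidean ball of radius $2$ centered at $o$.
Then $\epsilon^{-2}g_*$ contains the Euclidean ball $\{|\xi|<2/\epsilon\}$. Let
$z=\log|\xi|$, and let $\Omega$ be the shell $\{0<z<n\}$. For $j=1,\dots,n$, we
use on the shell $\{j-1<z<j\}$ the angle $\theta=\theta_j$ defined by
$\cos\theta_j=\xi_j/|\xi|$. There, the Euclidean metric is
$e^{2z}(dz^2+d\theta^2+\sin^2\theta\,g_S)$, where $g_S$ is the round metric on
$S^{n-2}$. Fix non-zero smooth functions $b_j(z,\theta)$ with compact support
in $(j-1,j)\times(0,\pi)$. For $\lambda\geq0$, we define a smooth metric $h$ on
$M$ by
\[
h=e^{2z}\Big(e^{2(n-2)\psi}dz^2+d\theta^2+e^{-2\psi}\sin^2\theta\,g_S\Big),
\qquad\psi=\epsilon\lambda\,b_j\sin(\theta/\epsilon),
\]
on the $j$-th shell, and by $h=\epsilon^{-2}g_*$ outside $\Omega$. The volume
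form of $h$ does not depend on $\lambda$.

We compute the scalar curvature for bounded $\lambda$. In the metric
$e^{-2z}h$, the level sets of $\theta$ have principal curvatures
$(n-2)\partial_\theta\psi$ and $\cot\theta-\partial_\theta\psi$, the latter with
multiplicity $n-2$. Their mean curvature $H=(n-2)\cot\theta$ does not depend on
$\psi$. Their scalar curvature $\scal'$ involves only $\psi$, $\partial_z\psi$
and $\partial_z^2\psi$, which are $O(\epsilon\lambda)$. We apply the formula
$\scal=\scal'-2\partial_\theta H-H^2-|\mathrm{II}|^2$ and restore the factor
$e^{2z}$. On $\Omega$, this gives
\begin{equation}\label{eqScal}
\scal_h=(n-2)e^{-2z}\Big(2\cot\theta\,\partial_\theta\psi
-(n-1)(\partial_\theta\psi)^2\Big)+O(\epsilon\lambda),
\end{equation}
with $\partial_\theta\psi=\lambda b_j\cos(\theta/\epsilon)+O(\epsilon\lambda)$.

\begin{lemma}\label{lmMetric}
There are $0<\lambda_0<\lambda_1$ such that, for all small $\epsilon$, some
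$\lambda\in[\lambda_0,\lambda_1]$ makes $h$ conformal to a scalar flat metric
$g=\phi_0^{N-2}h$ of volume one. Moreover, $C^{-1}\leq\phi_0\leq C$ on
$\{z\leq n\}$, and $\phi_0\leq Cd^{2-n}$ elsewhere, where $d$ is the distance
to $o$ for $\epsilon^{-2}g_*$.
\end{lemma}

\begin{proof}
Let $Q_\lambda(\varphi)=\int_M(a|d\varphi|_h^2+\scal_h\varphi^2)\,d\mu^h$. We
have
\[
Q_0(\varphi)\geq C^{-1}\big(\|d\varphi\|_2^2+\|\varphi\|_N^2\big)
\]
for the metric $\epsilon^{-2}g_*$. The constant is independent of $\epsilon$
because this inequality is scale invariant. By \eqref{eqScal}, for
$\lambda\leq1$,
\[
|Q_\lambda(\varphi)-Q_0(\varphi)|\leq C\lambda\int_\Omega(|d\varphi|^2+\varphi^2)\,d\xi.
\]
So $Q_{\lambda_0}$ is positive definite for some small $\lambda_0>0$
independent of $\epsilon$. On the other hand, fix $\varphi\in C_c^\infty(\Omega)$
with $\varphi b_1\not\equiv0$. By \eqref{eqScal},
\[
\lim_{\epsilon\to0}Q_\lambda(\varphi)=\int_\Omega\Big(a|d\varphi|^2
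-\frac{(n-1)(n-2)}2\lambda^2e^{-2z}\sum_jb_j^2\varphi^2\Big)d\xi,
\]
which is negative for some large $\lambda=\lambda_1$. By continuity, for each
small $\epsilon$, the first eigenvalue of the conformal Laplacian of $h$
vanishes for some $\lambda\in[\lambda_0,\lambda_1]$. We let $\phi_0$ be the
positive eigenfunction normalized by $\int_M\phi_0^Nd\mu^h=1$.

On the ball $\{z<n+1\}$, the metric $h$ is uniformly equivalent to the
Euclidean one and $\scal_h$ is bounded. By Harnack's inequality, $\phi_0$ is
comparable to $\phi_0(o)$ on $\{z\leq n\}$. Let $G$ be the Green function with
pole $o$ of the conformal Laplacian of $g_*$. It is comparable to
$(\epsilon d)^{2-n}$. Outside $\{z\leq n\}$, the function $\phi_0/G$ is
harmonic for the metric $G^{N-2}g_*$. The maximum principle gives
$\phi_0\leq C\phi_0(o)d^{2-n}$ there. Since the integral of $d^{-2n}$ over this
region is bounded, the normalization shows that $\phi_0(o)$ is comparable to
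$1$.
\end{proof}

From now on, $g$ is this metric, and $\bL$ and the norms refer to it. On
$\Omega$, its Lebesgue norms are uniformly equivalent to the Euclidean ones.
Recall also that the pointwise norm $|\bL W|$ is conformally invariant.

Let $X=\zeta(\epsilon|\xi|)\,\partial_z$, where $\zeta$ is a cutoff function
equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. The field $\partial_z$ is
the Euclidean dilation field, so $\bL X$ vanishes outside $\Omega$ and the
annulus $\{1\leq\epsilon|\xi|\leq3/2\}$. On $\Omega$, we have
$|\bL X|\leq C|\partial_z\psi|$. On the annulus, $|\bL X|\leq C$, and the
$g$-volume of the annulus is $O(\epsilon^n)$ by Lemma \ref{lmMetric}. Using
this lemma once more to bound $|X|$, we get
\begin{equation}\label{eqX}
\|X\|_\infty\leq C,\qquad\|\bL X\|_{L^\infty(\Omega)}\leq C\epsilon,\qquad
\|\bL X\|_{L^2(M\setminus\Omega)}\leq C\epsilon^{n/2}=o(\epsilon).
\end{equation}

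\subsection{A Korn inequality}
We now show that $X$ is the only almost conformal Killing vector field on
$\Omega$. Let $\bL_0$ be the Euclidean conformal Killing operator. We use the
conformal Korn inequality \cite{Dain}: on a bounded Lipschitz domain of
$\bR^n$ with $n\geq3$,
\begin{equation}\label{eqKorn0}
\|Y\|_{W^{1,2}}\leq C\big(\|\bL_0Y\|_{L^2}+\|Y\|_{L^2}\big).
\end{equation}

\begin{lemma}\label{lmKorn}
Given $W\in W^{1,2}(\Omega)$, write $W=\mu\,\partial_z+W'$, where $\mu\in\bR$
and $W'$ is orthogonal to $\partial_z$ in the Euclidean space $L^2(\Omega)$.
For small $\epsilon$,
\[
\epsilon|\mu|+\|W'\|_{W^{1,2}(\Omega)}\leq C\|\bL W\|_{L^2(\Omega)},
\]
where the norm of $W'$ is the Euclidean one. In particular, $g$ has no
non-zero conformal Killing vector field.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\epsilon\to0$, the left hand side equals $1$
while $\bL W\to0$ in $L^2(\Omega)$. We may assume that $\lambda$ has a positive
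limit, that $\epsilon\mu\to\nu$, and that $W'\to Y$ weakly in $W^{1,2}$ and
strongly in $L^2$. On the $j$-th shell,
\begin{equation}\label{eqWpsi}
d\psi(W)=\epsilon\mu\lambda\,\partial_zb_j\sin(\theta/\epsilon)
+\lambda b_j\,d\theta(W')\cos(\theta/\epsilon)+O(\epsilon|W'|).
\end{equation}
Away from the axis, consider the trace free endomorphism equal to $n-2$ on
$\partial_z$, to $0$ on $\partial_\theta$ and to $-1$ on the tangent spaces of
$S^{n-2}$. Contracting $\frac12\bL W$ with it gives
\begin{equation}\label{eqContraction}
(n-1)(n-2)\,d\psi(W)+(n-2)\big(\partial_zW^z-\cot\theta\,W^\theta\big)
-\divg_{g_S}W^S,
\end{equation}
where $W^z$, $W^\theta$ and $W^S$ are the components of $W$. So
\eqref{eqContraction} tends to $0$ in $L^2$.

The terms of \eqref{eqContraction} after the first are unchanged if $W$ is
replaced by $W'$, and they contain no derivative in $\theta$. Multiply
\eqref{eqContraction} by $\varphi\sin(\theta/\epsilon)$ or by
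$\varphi\cos(\theta/\epsilon)$, where $\varphi$ is a test function supported in
the $j$-th shell away from the axis, and integrate against
$dz\,d\theta\,d\mu^{g_S}$. After an integration by parts, the contribution of
these terms tends to $0$ by the Riemann--Lebesgue lemma, because $W'$ converges
in $L^2$. In view of \eqref{eqWpsi}, we are left with
\[
\nu\,\partial_zb_j\equiv0,\qquad b_j\,d\theta_j(Y)\equiv0\qquad(j=1,\dots,n).
\]
Thus $\nu=0$, and \eqref{eqWpsi} shows that $d\psi(W)\to0$ in $L^2$.

The field $\partial_z$ preserves each of the tensors $dz^2$, $d\theta^2$ and
$\sin^2\theta\,g_S$. Therefore
\[
|\bL_0W'|\leq C\big(|\bL W|+|d\psi(W)|+\epsilon|W'|+\epsilon|\nabla W'|\big),
\]
where $\nabla$ is the Euclidean connection, and $\bL_0W'\to0$ in $L^2$. Hence
$\bL_0Y=0$, and \eqref{eqKorn0} shows that $W'\to Y$ strongly in $W^{1,2}$. So
$\|Y\|_{W^{1,2}}=1$.

Being a Euclidean conformal Killing vector field, $Y$ is polynomial. The
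analytic function $d(\xi_j/|\xi|)(Y)$ vanishes on the open set $\{b_j\neq0\}$,
so it vanishes on $\Omega$. As this holds for all $j$, we have
$Y=\varphi\,\partial_z$ for some function $\varphi$. The equation $\bL_0Y=0$
then says that the symmetric product of $d\varphi$ and $dz$ is pure trace, so
$d\varphi=0$. Since $Y$ is orthogonal to $\partial_z$, we get $Y=0$, a
contradiction.

Finally, a conformal Killing vector field of $g$ vanishes on $\Omega$ by the
inequality just proved. It is determined by its 2-jet at a point, so it
vanishes on $M$.
\end{proof}

\subsection{Excluding all solutions}
Fix $\Lambda>1$, and a smooth function $\tau$ of $z$, independent of
$\epsilon$, such that
\[
1\leq\tau\leq1+\frac1\Lambda,\qquad\tau'>0\text{ on }(0,n),\qquad
\tau'=0\text{ elsewhere}.
\]
It extends to a smooth function on $M$ that is locally constant outside
$\Omega$. We have $d\tau(X)=\tau'$ and $A_0\leq2$.

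\begin{theorem}\label{thmNonExistence}
Let $M$ be a compact connected manifold without boundary of dimension $n\geq3$
that admits a metric of positive scalar curvature, and let $\Lambda>1$. There
exist a smooth scalar flat metric $g$ of volume one without non-zero conformal
Killing vector fields, and a smooth function $\tau$ with
$1\leq\tau\leq1+1/\Lambda$, such that \eqref{system} has no solution whenever
\[
\|\sigma\|_{L^2}\leq\Lambda\qquad\text{and}\qquad\max\eta\leq\Lambda\min\eta.
\]
\end{theorem}

\begin{proof}
We show that the above $g$ and $\tau$ work for small $\epsilon$. Suppose on the
contrary that there are such $\sigma$ and $\eta$, and a solution $(\phi,W)$,
along a sequence $\epsilon\to0$. Multiplying $\eta$ and $W$ by the same
constant, we may assume that $1\leq2\eta\leq\Lambda$. By \eqref{eqUpper}, we
have $E>0$ and $\|u\|_2\leq CE$.

\emph{Step 1: $u$ and $A$ are small on $\Omega$, compared with $E$.}
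By \eqref{eqWeak} and \eqref{eqX},
\begin{equation}\label{eqFlux}
\int_\Omega u\,\tau'\leq C\epsilon\|A\|_{L^1(\Omega)}+o(\epsilon E).
\end{equation}
The right hand side is $O(\epsilon E)$ and $\tau'>0$ on $\Omega$, so
$u/E\to0$ in measure on $\Omega$. As $u/E$ is bounded in $L^2$, it follows that
\begin{equation}\label{eqUsmall}
\|u\|_{L^{2n/(n+2)}(\Omega)}=o(E).
\end{equation}
Given $\delta>0$, we split $\Omega$ according to whether $u\leq\delta E$ or not,
and we use \eqref{eqLower} on the first part:
\[
\|A\|_{L^1(\Omega)}\leq\delta EA_0+E\,\vol\big(\Omega\cap\{u>\delta E\}\big)^{1/2}.
\]
Since $\delta$ is arbitrary, $\|A\|_{L^1(\Omega)}=o(E)$. Returning to
\eqref{eqFlux}, we obtain the improved bound
\begin{equation}\label{eqFlux2}
\int_\Omega u\,\tau'=o(\epsilon E).
\end{equation}

\emph{Step 2: $E$ is bounded.}
We test \eqref{eqWeak} against $W$, which we decompose on $\Omega$ as in Lemma
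\ref{lmKorn}. Since $\sigma$ is orthogonal to $\bL W$ and $d\tau$ vanishes
outside $\Omega$,
\begin{align*}
\frac1\Lambda\|\bL W\|_2^2\leq\int_M\langle A,\bL W\rangle
&=-2\kappa\int_\Omega u\,d\tau(W)\\
&\leq2|\mu|\int_\Omega u\,\tau'+C\|u\|_{L^{2n/(n+2)}(\Omega)}\|W'\|_{L^N(\Omega)}.
\end{align*}
By Lemma \ref{lmKorn}, Sobolev's inequality, \eqref{eqUsmall} and
\eqref{eqFlux2}, the right hand side is $o(E)\|\bL W\|_2$. Hence
$\|\bL W\|_2=o(E)$ and $E\leq\|\sigma\|_2+o(E)$. So $E\leq2\Lambda$ for small
$\epsilon$.

\emph{Step 3: conclusion.}
By Steps 1 and 2, $u\to0$ in measure on $\Omega$. For fixed $k$, the function
$\chi$ of Lemma \ref{lmTest} thus tends to $1$ in measure on $\Omega$. That
lemma and \eqref{eqX} give
\[
\int_\Omega\chi\,\tau'\,d\xi\leq C\epsilon+\frac Ck.
\]
Letting $\epsilon\to0$ and then $k\to\infty$, we find
$\int_\Omega\tau'\,d\xi\leq0$, a contradiction.
\end{proof}

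On a compact manifold without any metric of positive scalar curvature, every
scalar flat metric is Ricci flat, by a theorem of Bourguignon (see
\cite[Chapter 4]{Besse}). In that case, Proposition \ref{propRicci} shows that
\eqref{eqOld} holds for constant $\eta$ as soon as $\int_M\tau\neq0$. Together
with Theorems \ref{thmExistence} and \ref{thmNonExistence}, this identifies the
manifolds on which the condition of \cite{Gicquaud} can be dispensed with.

\begin{corollary}\label{corTopology}
Let $2\eta\equiv1$. The following statements are equivalent.
\begin{enumerate}
\item For every smooth scalar flat metric $g$ on $M$ without non-zero conformal
Killing vector fields and every smooth $\tau$ with $\int_M\tau\,d\mu^g\neq0$,
the system \eqref{system} has a solution for all non-zero TT-tensors
$\sigma\in L^p$ that are small enough in $L^2$.
\item $M$ admits no metric of positive scalar curvature.
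\end{enumerate}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
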